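\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{convention}{Convention}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\underline{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Fold}{\mathrm{Fold}}
\newcommand{\half}{\mathrm{half}}
\newcommand{\KL}{\mathbf{K}(\textnormal{\L})}

\begin{document}
\title{Equational Completeness and Complexity\\ of the Riesz Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mio introduced the Riesz modal logic to characterize upper-expectation bisimilarity. He proved that finite probabilistic nondeterministic transition systems satisfy the same equations as finite dimensional Archimedean modal Riesz spaces. We remove all three restrictions: an equation holds in the finite systems if and only if it holds in all systems, if and only if it is derivable from the axioms in ordinary equational logic. We then determine the complexity of this theory. It is EXPTIME-complete for probabilistic nondeterministic systems and for Markov processes, even without propositional variables. For ordinary transition systems it is coNEXPTIME-complete, and PSPACE-complete without variables. For implications between equations, the theory of finite systems is not recursively enumerable.

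\keywords{Quantitative Modal Logics, Riesz Spaces, Completeness, Convexity.}
\end{abstract}

\section{Introduction}

Programs that make both random and nondeterministic choices are commonly modeled by \emph{probabilistic nondeterministic transition systems} (PNTS's) \cite{Segala}. Markov processes (MP's) and ordinary nondeterministic transition systems (NTS's) are special cases. Mio \cite{Mio} proposed to observe a PNTS through real-valued experiments. He introduced a modal logic $\R$ whose formulas denote such experiments, and showed that on finite systems it characterizes the resulting notion of bisimilarity.

The classical modal logic $\mathbf{K}$ sets the standard for a basic logic of this kind. \textbf{C1)} Its valid equations are exactly those derivable from a short list of axioms. \textbf{C2)} Every invalid equation fails in a finite model. \textbf{C3)} The complexity of validity is known exactly. The main result of \cite{Mio} on the algebraic semantics of $\R$ is a step towards C1: finite models have the same equational theory as those \emph{modal Riesz spaces} which are finite dimensional and Archimedean. These two conditions are not equational, so the result provides neither a proof system nor a decision procedure.

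Later work on $\R$ has concentrated on (substochastic) Markov processes, where the modality is linear. Furber, Mardare and Mio \cite{FMM} proved completeness with an infinitary Archimedean rule. Lucas and Mio showed that this rule is redundant \cite{LM21} and that the theory is decidable \cite{LM22}. For the \L ukasiewicz fragment over Markov chains, the logic of \emph{probably}, the best upper bound on record is EXPSPACE \cite{SP,GSW}. Over NTS's, the axiomatizations of the closely related \L ukasiewicz and pointed Abelian modal logics use infinitary rules \cite{HT,JP}. Diaconescu, Metcalfe and Schn\"uriger \cite{DMS} proved the finite model property and a coNEXPTIME upper bound in that setting, and asked for finitary axiomatizations. For general PNTS's we know of no result on C1 or C3 beyond \cite{Mio}, apart from the logic of unnested upper expectations of Halpern and Pucella \cite{HP}.

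\paragraph{Contributions.}
We establish C1, C2 and C3 for all three classes of systems, and we allow propositional variables. In Section~\ref{sec:complete} we prove that the correspondence of \cite{Mio} holds for arbitrary models and arbitrary algebras (Theorem~\ref{thm:complete}). In particular, Mio's axioms are complete for his logic in plain equational logic.

In Sections~\ref{sec:upper} and~\ref{sec:lower} we prove that deciding whether $\phi=\psi$ is valid is complete for the following classes (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
 & closed formulas & formulas with variables\\ \hline
PNTS & EXPTIME & EXPTIME\\
MP & EXPTIME & EXPTIME\\
NTS & PSPACE & coNEXPTIME
\end{tabular}
\end{center}
The probabilistic upper bound comes from convexity. A state sees only averages of the values at its successors, so a formula can be analyzed by nested linear optimization. The PSPACE entry is a simple consequence of known facts about $\mathbf{K}$, and the coNEXPTIME upper bound is essentially that of \cite{DMS}.

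In Section~\ref{sec:related} we deduce that the theory studied in \cite{FMM,LM22} and the logic $\R$ over total Markov chains are EXPTIME-complete. We also deduce that \L ukasiewicz modal logic is coNEXPTIME-complete. In Section~\ref{sec:impl} we consider the natural next statement, completeness for implications between equations, and show that it fails for every effective axiomatization.

\section{The Riesz Modal Logic}

A PNTS is a pair $(X,\alpha)$, where $\alpha(x)$ is a set of discrete probability distributions on $X$, called the \emph{transitions} of $x$. A state without transitions is \emph{terminal}, and a system without terminal states is \emph{total}. Every system has \emph{type} PNTS. It has type MP if each state has at most one transition, and type NTS if all transitions are Dirac distributions. We use $T$ for any of the three types. As in \cite{Mio}, the \emph{finite} systems are those with $X$ finite and every $\alpha(x)$ closed.

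\begin{definition}
Formulas are generated by the grammar
\[\phi::= v \mid \one \mid \phi+\phi \mid q\phi \mid \phi\sqcup\phi \mid \Diamond\phi,\]
where $v$ is a variable and $q\in\mathbb{Q}$. A \emph{model} is a PNTS together with a bounded function $X\to\mathbb{R}$ for each variable. A formula denotes a bounded function $x\mapsto\phi(x)$. The constant $\one$, sums, scalar multiples and the maximum $\sqcup$ are interpreted pointwise, and
\[(\Diamond\phi)(x)=\sup_{\mu\in\alpha(x)}E_\mu(\phi),\qquad\text{with }\sup\emptyset=0.\]
\end{definition}

The \emph{closed} formulas, those without variables, form the logic of \cite{Mio}. Replacing $\alpha(x)$ by its closed convex hull, as is done there, does not change the semantics. We use the derived operations $0$, $-$, $\sqcap$, $\phi^+=\phi\sqcup0$ and $|\phi|=\phi\sqcup-\phi$. The \emph{size} of a formula is its length as a string, with scalars in binary. An equation is \emph{valid} for $T$ if its two sides agree at all states of all models of type $T$.

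\begin{definition}
A \emph{PNTS-algebra} is a Riesz space (vector lattice) over $\mathbb{Q}$ with an element $\one\geq0$ and an operation $\Diamond$ such that
\begin{enumerate}
\item[(A1)] $\Diamond f\leq\Diamond(f\sqcup g)$,
\item[(A2)] $\Diamond(f+g)\leq\Diamond f+\Diamond g$,
\item[(A3)] $\Diamond(qf+r\one)=q\Diamond f+r\Diamond\one$ for all rationals $q\geq0$ and $r$,
\item[(A4)] $|\Diamond f|\sqcap(\one-\Diamond\one)=0$.
\end{enumerate}
It is an \emph{MP-algebra} if equality holds in (A2), and an \emph{NTS-algebra} if $\Diamond(f\sqcup g)=\Diamond f\sqcup\Diamond g$. All these conditions are equations. We write $\vdash_T$ for derivability from them in equational logic.
\end{definition}

The bounded functions on a system of type $T$ form a $T$-algebra, so $\vdash_T$ is sound.

\begin{remark}\label{rem:mio}
The modal Riesz spaces of \cite{Mio} have $\one$ as a strong unit. In place of (A4) they satisfy $\Diamond\one\sqcap(\one-\Diamond\one)=0$, that is, $\Diamond\one$ is Boolean. This implies (A4), because $|f|\leq m\one$ gives $|\Diamond f|\leq m\Diamond\one$. Every closed formula is provably bounded by a multiple of $\one$, so the two lists of equations derive the same closed equations. An axiom of the form (A4) appears in \cite{JP}.
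\end{remark}

The result we strengthen is the following.

\begin{theorem}[{\cite[\S5.2]{Mio}}]\label{thm:mio}
An equation between closed formulas holds in all finite models of type $T$ if and only if it holds in all finite dimensional Archimedean modal Riesz spaces of type $T$.
\end{theorem}

A \emph{Riesz term} is a formula containing neither $\one$ nor $\Diamond$. A \emph{polycone} is a finite union of rational polyhedral cones. We use two standard facts.
\begin{enumerate}
\item[(F1)] If finitely many inequalities between Riesz terms imply a further one in $\mathbb{R}$, then they do so in every Riesz space (see \cite[\S2.1]{LM22}).
\item[(F2)] Polycones are closed. The real solutions of finitely many inequalities between Riesz terms form a polycone. So does the image of a polycone under a tuple of Riesz terms. A finite sum of rational polyhedral cones is a rational polyhedral cone.
\end{enumerate}
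Fact (F2) follows from the Minkowski--Weyl theorem \cite{Schrijver}, after splitting each term into its linear pieces.

\section{Equational Completeness}\label{sec:complete}

We argue by induction on modal depth, in the style of one-step completeness proofs in coalgebraic logic \cite{Pattinson}. The Archimedean rule can be avoided because the possible values of a tuple of formulas are described by \emph{finitely} many derivable inequalities. Fix a type $T$ and write $\vdash$ for $\vdash_T$.

\begin{definition}
The \emph{spectrum} $S(\Phi)$ of a tuple $\Phi$ of formulas is the closure of the set of vectors $\lambda\Phi(x)$, where $\lambda>0$ and $x$ is a state of a finite model of type $T$. The tuple is \emph{exact} if $S(\Phi)$ is a polycone and $\vdash t(\Phi)\geq0$ for every Riesz term $t$ that is nonnegative on $S(\Phi)$. A \emph{presentation} of $\Phi$ is a finite system of inequalities between Riesz terms which is derivable for $\Phi$ and whose real solutions all lie in $S(\Phi)$.
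\end{definition}

\begin{lemma}\label{lem:pres}
If $\Phi$ has a presentation, then $F(\Phi)$ is exact for every tuple $F$ of Riesz terms.
\end{lemma}
\begin{proof}
Let $Z$ be the solution set. Riesz terms are continuous and positively homogeneous, so soundness gives $S(\Phi)\subseteq Z$. Hence $S(\Phi)=Z$. The polycone $F(Z)$ is closed and the vectors $\lambda F(\Phi)(x)$ are dense in it, so $S(F(\Phi))=F(Z)$. If $t\geq0$ on $F(Z)$, the presentation implies $t\circ F\geq0$ in $\mathbb{R}$. Apply (F1) to the algebra of formulas modulo derivable equality. \qed
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Psi=(\psi_0,\dots,\psi_k)$ be exact, with $\psi_0=\one$ and $k\geq1$, and let $\bar v$ be a tuple of distinct variables. Then $\Phi=(\one,\bar v,\Diamond\psi_0,\dots,\Diamond\psi_k)$ has a presentation.
\end{lemma}
\begin{proof}
We first define a finite family of rational polyhedral cones, called \emph{pieces}. For PNTS and MP the only piece is $\conv S(\Psi)$. For NTS, write $S(\Psi)$ as a finite union of such cones and discard those contained in $\{p:p_0=0\}$. Points with $p_0>0$ are dense in $S(\Psi)$. Hence, in all cases, the pieces cover $S(\Psi)$ and each contains a point with $p_0=1$. Moreover:
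\begin{itemize}
\item[$(*)$] Every point $p$ of a piece with $p_0=1$ is a limit of vectors $E_\mu(\Psi)$, where $\mu$ is a distribution on a finite model of type $T$. For NTS, $\mu$ can be taken to be Dirac.
\end{itemize}
Indeed, $p$ is a limit of finite sums $\sum_l\lambda_l\Psi(x_l)$, with a single summand for NTS. The zeroth coordinate shows that $\sum_l\lambda_l\to1$, so we may normalize.

For $1\leq i\leq k$ let $N_i=\{p: p\geq0,\ p_0=p_i=0\}$, except that $N_i=\{0\}$ for MP. For each piece $Q$ choose a finite nonempty set $A_{Q,i}$ of rational vectors with
\[Q+N_i=\{w: a\cdot w\geq0\text{ for all }a\in A_{Q,i}\}.\]
Name the coordinates of $\Phi$ by $(u,\bar r,w_0,\dots,w_k)$. We claim that the following is a presentation:
\begin{gather}
u\geq0,\qquad |w_j|\sqcap(u-w_0)=0\quad(0\leq j\leq k),\label{eq:term}\\
\max_Q\ \min_{a\in A_{Q,i}}a\cdot w\geq0\quad(1\leq i\leq k).\label{eq:cone}
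\end{gather}

\emph{Derivability.} The conditions (\ref{eq:term}) are instances of axioms. Write $\Diamond\Psi$ for $(\Diamond\psi_j)_j$. By distributivity, for (\ref{eq:cone}) it suffices to derive $\bigsqcup_Q a^Q\cdot\Diamond\Psi\geq0$ for each choice of vectors $a^Q\in A_{Q,i}$. Each $a^Q$ is nonnegative on $Q$, and the pieces cover $S(\Psi)$. Exactness therefore gives
\[\vdash\ \bigsqcup_Q a^Q\cdot\Psi\geq0.\]
For MP there is one piece and $\Diamond$ is linear and monotone, so we are done. Otherwise $a^Q_j\geq0$ for $j\notin\{0,i\}$, since $a^Q$ is nonnegative on $N_i$. Choose a rational $c\geq0$ with $c+a^Q_i\geq0$ for all $Q$. Then we derive
\[
c\Diamond\psi_i\ \leq\ \Diamond\bigsqcup_Q\big(c\psi_i+a^Q\cdot\Psi\big)
\ =\ \bigsqcup_Q\Diamond\big(c\psi_i+a^Q\cdot\Psi\big)
\ \leq\ c\Diamond\psi_i+\bigsqcup_Q a^Q\cdot\Diamond\Psi .
\]
The first step uses (A1) and (A3). The second is trivial for PNTS, where there is one piece, and is the additional axiom for NTS. The third uses (A2) and (A3), since only the coefficient of $\one$ can be negative. Now cancel $c\Diamond\psi_i$.

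\emph{Realization.} Let $(u,\bar r,w)$ be a real solution. If $u\neq w_0$, then (\ref{eq:term}) gives $w=0$ and $u>0$. The solution is then $u\Phi(x)$ for a terminal state $x$ with $\bar v(x)=\bar r/u$.

Suppose $u=w_0$. By (\ref{eq:cone}), for each $i$ there are a piece $Q^i$ and $p^i\in Q^i$ with $w-p^i\in N_i$. Thus $p^i_0=u$, and $w$ is the coordinatewise maximum of $p^1,\dots,p^k$. Pick $b^i\in Q^i$ with $b^i_0=1$, and let $\varepsilon>0$. By $(*)$, the point $(p^i+\varepsilon b^i)/(u+\varepsilon)$ can be approximated arbitrarily well by some $E_{\mu_i}(\Psi)$. Take the disjoint union of the models involved. Add a state $x$ with transitions $\mu_1,\dots,\mu_k$ and with $\bar v(x)=\bar r/(u+\varepsilon)$. For MP all $p^i$ are equal, and we use one $b^i$ and one transition. The vector $(u+\varepsilon)\Phi(x)$ approximates
\[\big(u+\varepsilon,\ \bar r,\ \max_i(p^i+\varepsilon b^i)\big),\]
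which therefore lies in $S(\Phi)$. Let $\varepsilon\to0$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For every type $T$ and all formulas $\phi,\psi$, the following are equivalent:
\begin{enumerate}
\item $\vdash_T\phi=\psi$;
\item $\phi=\psi$ holds in all $T$-algebras;
\item $\phi=\psi$ holds in all models of type $T$;
\item $\phi=\psi$ holds in all finite models of type $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ are clear. We show by induction on modal depth that every tuple is exact. A tuple of depth $0$ has the form $F(\one,\bar v)$, and $(\one,\bar v)$ is presented by $u\geq0$. A tuple of depth $d+1$ has the form $F(\Phi)$, with $\Phi$ as in Lemma~\ref{lem:step} and $\Psi$ of depth $d$. In both cases Lemma~\ref{lem:pres} applies.

If 4 holds, then $S(\phi-\psi)=\{0\}$. Exactness gives $\vdash\phi-\psi\geq0$ and $\vdash\psi-\phi\geq0$. \qed
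\end{proof}

\begin{corollary}
Free $T$-algebras embed in products of the algebras of finite systems, and so are Archimedean. For closed formulas, the equations of \cite{Mio} are complete.
\end{corollary}

\begin{remark}
The vectors $a$ and the number $c$ in Lemma~\ref{lem:step} can be taken integral, and (F1) holds for Abelian lattice-ordered groups, which embed in their divisible hulls. So the proof also applies when all scalars are integers. For NTS this gives an equational axiomatization of the pointed Abelian modal logic of \cite{JP}, with no infinitary rule.
\end{remark}

\section{Decision Procedures}\label{sec:upper}

The equation $\phi=\psi$ is invalid exactly when $|\phi-\psi|$ is positive somewhere. It therefore suffices to decide whether a formula takes a positive value. Fix a formula $\phi$ of size $n$, and let $\mathit{Sub}$ be its set of subformulas.

\subsection{Small Models}

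A \emph{small tree} is a tree-shaped model of height at most $n$ in which each node has at most $n$ transitions, with disjoint supports of size at most $n+1$. It has $n^{O(n)}$ nodes.

\begin{proposition}\label{prop:small}
There is a constant $C$ such that the following hold for each type $T$, with $\beta(n)=(n+1)^{Cn}$.
\begin{enumerate}
\item If $\phi$ is positive somewhere in a model of type $T$, then it is positive at the root of a small tree of type $T$ whose probabilities and variable values are rationals of at most $\beta(n)$ bits.
\item Over the finite models of type $T$ with variables in $[0,1]$, the formula $\phi$ attains a minimum, which is a rational of at most $\beta(n)$ bits.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:complete} we may start from a finite model. For each state $x$ and each $j\leq n$ we build a tree of height at most $j$ whose root agrees with $x$ on all subformulas of depth at most $j$. For $j=0$, or terminal $x$, take a single node. Otherwise keep one maximizing transition of $x$ for each $\Diamond\psi\in\mathit{Sub}$, omitting repetitions. By Carath\'eodory's theorem, shrink each support to at most $n+1$ points while preserving the expectations of all subformulas. Then replace each successor by a fresh copy of its tree for $j-1$. So all values of $\phi$ occur at roots of small trees.

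Fix the shape of a small tree. Introduce unknowns $m_t$ and $y_{t,\psi}$ for each node $t$ and each $\psi\in\mathit{Sub}$. They stand for the product of the probabilities on the path to $t$, and for $m_t\psi(t)$. Impose
\begin{gather*}
m_{\mathrm{root}}=1,\qquad \sum_{s\in B}m_s=m_t,\qquad y_{t,\one}=m_t,\qquad y_{t,\Diamond\psi}=\max_B\sum_{s\in B}y_{s,\psi},\\
y_{t,\psi+\chi}=y_{t,\psi}+y_{t,\chi},\qquad y_{t,q\psi}=qy_{t,\psi},\qquad y_{t,\psi\sqcup\chi}=\max(y_{t,\psi},y_{t,\chi}),
\end{gather*}
where $B$ ranges over the supports of the transitions of $t$, and $\max\emptyset=0$. Solutions with all $m_t>0$ correspond to models of the given shape. Once we fix which argument attains each maximum, this is a linear system of size $n^{O(n)}$.

A solvable system of strict and weak linear inequalities has a solution of polynomial size \cite{Schrijver}. This proves 1.

For 2, add $m_t\geq0$ and $0\leq y_{t,v}\leq m_t$. The solutions form a polytope. If $m_t=0$, all unknowns at $t$ and below vanish, and $t$ can be deleted. So every solution gives a model. The minimum is attained at a vertex of one of finitely many such polytopes, and vertices have polynomial size. \qed
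\end{proof}

\subsection{Nested Linear Optimization}

A rational polytope has \emph{complexity} at most $L$ if its vertices have bit length at most $L$ and it is defined by inequalities each of bit length at most $L$. We use three published results.
\begin{enumerate}
\item[(O1)] In dimension $k$, a bound $L$ for the vertices gives the bound $3k^2L$ for the inequalities. A bound $L$ for the inequalities gives the bound $4k^2L$ for the vertices \cite[Lemma 6.2.4]{GLS}.
\item[(O2)] Given $k$ and $L$, exact linear optimization (including detection of emptiness) and exact separation for such a polytope reduce to each other in oracle time polynomial in $k$, $L$ and the length of the query \cite[Theorem 6.4.9]{GLS}.
\item[(O3)] Given $c\in\mathbb{Q}^k$ and $N\in\mathbb{N}$, one can compute in polynomial time $\bar c\in\mathbb{Z}^k$ with $\|\bar c\|_\infty\leq2^{4k^3}N^{k(k+2)}$ such that $c\cdot b$ and $\bar c\cdot b$ have the same sign for all $b\in\mathbb{Z}^k$ with $\|b\|_1<N$ \cite{FT}.
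\end{enumerate}

\begin{theorem}\label{thm:upper}
Validity of equations is in EXPTIME for PNTS and for MP. For NTS it is in coNEXPTIME, and in PSPACE for closed formulas.
\end{theorem}
\begin{proof}
For NTS, guess the tree of Proposition~\ref{prop:small} and evaluate $\phi$. If $\phi$ is closed, the values of its subformulas are bounded by $2^{O(n)}$ and are multiples of $1/D$, where $D$ is the product of the denominators occurring in $\phi$. The tree can then be guessed and evaluated depth first in polynomial space.

Let $T$ be PNTS or MP. Put $M=2^{\beta(n)}$, $k=|\mathit{Sub}|$ and $I=\{\psi:\Diamond\psi\in\mathit{Sub}\}$. We may assume $I\neq\emptyset$. Let $V_j\subseteq\mathbb{R}^{\mathit{Sub}}$ consist of the vectors of values at roots of finite trees of type $T$ and height at most $j$, with variables in $[-M,M]$. Put $K_j=\conv V_j$ and $K_{-1}=\{0\}$. By Proposition~\ref{prop:small} it suffices to maximize $y_\phi$ over $K_n$.

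Let $\sigma$ range over the at most $2^n$ ways of choosing one argument of each $\sqcup$-subformula. Let $H_\sigma$ be the polyhedron of all $y\in\mathbb{R}^{\mathit{Sub}}$ that satisfy $|y_v|\leq M$ and the equations for $\one$, sums and scalars, and in which each $\sqcup$ equals its chosen argument and dominates the other. Define
\[
Q_{j,\sigma}=\Big\{\big(y,(z^\psi)_{\psi\in I}\big):\ y\in H_\sigma,\ z^\psi\in K_j,\ y_{\Diamond\psi}=z^\psi_\psi\geq z^\chi_\psi\ \text{ for all }\psi,\chi\in I\Big\}.
\]
For MP, also require all $z^\psi$ to be equal. The vector $z^\psi$ stands for the expectations under a transition that maximizes $\psi$. The possible expectation vectors are exactly the points of $K_j$, and $Q_{-1,\sigma}$ describes terminal states. Hence, with $\pi$ the projection to $y$,
\begin{equation}\label{eq:rec}
V_j=\bigcup_\sigma\ \pi(Q_{-1,\sigma})\cup\pi(Q_{j-1,\sigma})\qquad(j\geq0).
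\end{equation}
By induction, all $K_j$ and $Q_{j,\sigma}$ are rational polytopes. Their dimension is at most $n^2+n$, and each vertex of $K_j$ is the projection of a vertex of a polytope in (\ref{eq:rec}). By (O1), each level multiplies the complexity by at most $n^{O(1)}$, however many facets there are. We can therefore compute a common bound $L=n^{O(n)}$ for $j\leq n$, with $L\geq2^n$.

We define a procedure $\mathrm{Opt}_j(c)$ that returns a vertex of $K_j$ maximizing $c$. The case $j=-1$ is trivial. For $j\geq0$ there are two stages.

\emph{Shortening the objective.} The difference of two distinct vertices of $K_j$ is a positive multiple of an integer vector $b$ with $0<\|b\|_\infty<E$, where $E=2^{3L+2}$. Compute $\bar c$ by (O3) with $N=kE$, and put
\[c'=E^k\bar c+(1,E,\dots,E^{k-1}).\]
For such $b$ we have $0<|(1,E,\dots,E^{k-1})\cdot b|<E^k$. So $c'\cdot b$ is nonzero, and has the sign of $c\cdot b$ whenever the latter is nonzero. Thus $c'$ has a unique maximizer in $K_j$, and this vertex also maximizes $c$. The length of $c'$ is $L^{O(1)}$, independently of $c$.

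\emph{Optimizing.} By (O2), $\mathrm{Opt}_{j-1}$ yields a separation procedure for $K_{j-1}$. Checking the remaining constraints directly gives one for each $Q_{j-1,\sigma}$. By (O2) again, maximize $c'\cdot y$ over each polytope in (\ref{eq:rec}), and return the best $y$.

The answers of $\mathrm{Opt}_{j-1}$ are vertices, so they have length at most $L$. Apart from the time spent inside these calls, the second stage therefore takes at most $L^e$ steps, for a constant $e$ independent of $j$. In particular it makes at most $L^e$ calls, with arguments of length at most $L^e$. The first stage of each call then takes $L^{O(1)}$ steps. The recursion has depth $n+1$, so the total time is $L^{O(n)}=2^{O(n^2\log n)}$. \qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We store configurations of a Turing machine in real numbers and compose a one-step relation with itself exponentially often. In the probabilistic case two obstacles arise. Successors are seen only through averages, and invalidity is an open condition while correctness of a run is a closed one.

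\begin{convention}
In this section variables take values in $[0,1]$. This can be enforced by substituting $v^+\sqcap\one$ for $v$. We treat two settings together.
\begin{itemize}
\item In the \emph{probabilistic} setting, a \emph{test model} is a finite model of type PNTS and a \emph{witness} is a finite total model of type MP. We put $\kappa=2$ and $\widehat P=\conv P$.
\item In the \emph{nondeterministic} setting, a test model is a finite model of type NTS and a witness is a total one. We put $\kappa=1$ and $\widehat P=P$.
\end{itemize}
\end{convention}

\subsection{Defining Sets by Formulas}

\begin{definition}
Let $\theta$ be nonnegative on all test models and let $\bar u$ be a tuple of $m\geq1$ distinct variables. We say that $\theta$ \emph{defines} $P\subseteq[0,1]^m$ in $\bar u$ if
\begin{itemize}
\item in every test model, $\theta(x)=0$ implies $\bar u(x)\in P$, and
\item for each $p\in P$, some state $x$ of a witness has $\theta(x)=0$ and $\bar u(x)=p$.
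\end{itemize}
\end{definition}

A finite union of rational polytopes is defined by a formula without $\Diamond$, namely a meet of sums of terms $(a\cdot\bar u-r\one)^+$. Adding this formula to $\theta$ intersects $P$ with that union. Omitting variables from $\bar u$ projects $P$.

Take fresh variables $s,\bar u',\bar u''$, write $s'=s$ and $s''=\one-s$, and put
\begin{align*}
e(t,u,v)&=|\kappa\Diamond(t\sqcap u)-v|+|\kappa\Diamond(t\sqcap(\one-u))-(\one-v)|,\\
\Pair(\theta)&=\Diamond\big(\theta+(s'\sqcap s'')\big)+\sum_{u\in\bar u}\big(e(s',u,u')+e(s'',u,u'')\big).
\end{align*}
Note that $\theta$ occurs only once in $\Pair(\theta)$.

\begin{lemma}\label{lem:pair}
Let $\theta\geq0$. In a test model let $Y=\{\bar u(y):\theta(y)=0\}$. If $\Pair(\theta)$ vanishes at $x$, then $\bar u'(x),\bar u''(x)\in\widehat Y$. If $\theta$ defines $P$ in $\bar u$, then $\Pair(\theta)$ defines $\widehat P\times\widehat P$ in $(\bar u',\bar u'')$.
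\end{lemma}
\begin{proof}
Suppose that $\Pair(\theta)$ vanishes at $x$. Then all successors satisfy $\theta=0$ and $s\in\{0,1\}$. The two diamonds in $e(s',u,u')$ have positive sum, so some successor has $s'=1$. Likewise some successor has $s''=1$.

In the nondeterministic setting, a successor $y$ with $s'=1$ satisfies $u(y)\leq u'(x)$ and $1-u(y)\leq1-u'(x)$ for all $u\in\bar u$. So $\bar u(y)=\bar u'(x)$, and similarly for $\bar u''$.

In the probabilistic setting take any $\mu\in\alpha(x)$. For each $u\in\bar u$,
\begin{align*}
2E_\mu(s'u)&\leq u'(x),&2E_\mu(s'(1-u))&\leq1-u'(x),\\
2E_\mu(s''u)&\leq u''(x),&2E_\mu(s''(1-u))&\leq1-u''(x).
\end{align*}
The four left sides add up to $2$, and so do the four right sides. Hence all four are equalities. So $\mu(s=1)=\frac12$, and $\bar u'(x)$ and $\bar u''(x)$ are the conditional expectations of $\bar u$ given $s=1$ and $s=0$.

Conversely, let $p',p''\in\widehat P$. Take disjoint witnesses for points of $P$ that average to $p'$, and set $s=1$ on them. Do the same for $p''$, with $s=0$. Add a root with $\bar u'=p'$ and $\bar u''=p''$ which moves to the two averages with probability $\frac12$ each. In the nondeterministic setting the root simply has two successors. \qed
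\end{proof}

If $\theta$ defines a relation $R$ in $(\bar a,\bar b)$, put $\Sq(\theta)=\Pair(\theta)+\sum_l|b'_l-a''_l|$. This formula defines $\widehat R\circ\widehat R$ in $(\bar a',\bar b'')$. Compositions of convex relations are convex, so we obtain the following.

\begin{lemma}\label{lem:iter}
If $\theta$ defines $R$ and $j\geq1$, then $\Sq^j(\theta)$ defines the $2^j$-th power of $\widehat R$. It is computable in time polynomial in $j$ and the sizes of $\theta$ and $\bar a$.
\end{lemma}

The next two lemmas turn the closed condition $\theta=0$ into an open one.

\begin{lemma}\label{lem:tiny}
In time polynomial in $i$ one can compute a formula $\epsilon\geq0$ and a variable $c$ such that $c\leq2^{-2^i}+\epsilon$ throughout every test model, and $\epsilon=0<c$ at some state of a witness.
\end{lemma}
\begin{proof}
The formula $\half(a,b)=|b-(a-b)^+|$ defines the relation $b=a/2$, and $b\leq a/2+\half(a,b)$ always holds. We claim that if $b\leq\lambda a+C\theta$ holds everywhere, with $0\leq\lambda\leq1\leq C$ and $\theta\geq0$, then
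\[b''\leq\lambda^2a'+4C\,\Sq(\theta).\]
Put $\delta=s'\sqcap s''$. For $u\in[0,1]$ we have $s'u\leq s'\sqcap u\leq s'u+\delta$. Hence
\[s'\sqcap b\leq\lambda(s'\sqcap a)+C(\theta+\delta).\]
Apply the monotone sublinear operator $\kappa\Diamond$. Replacing $\kappa\Diamond(s'\sqcap b)$ by $b'$ and $\kappa\Diamond(s'\sqcap a)$ by $a'$ costs at most $e(s',b,b')+e(s',a,a')$. So $b'\leq\lambda a'+2C\,\Pair(\theta)$. The same holds for $a'',b''$. Together with $a''\leq b'+|b'-a''|$, this proves the claim.

Thus $\theta_i=\Sq^i(\half)$ has variables $a,b$ with $b\leq2^{-2^i}a+4^i\theta_i$ everywhere. Let $c_0=b$, take fresh variables $c_1,\dots,c_{2i}$, and put
\[c=c_{2i},\qquad\epsilon=\theta_i+\sum_{l<2i}\half(c_l,c_{l+1}).\]
Then $c\leq4^{-i}b+\sum_l\half(c_l,c_{l+1})\leq2^{-2^i}+\epsilon$. By Lemma~\ref{lem:iter}, some state of a witness has $\theta_i=0$ and $b=2^{-2^i}$. Set $c_l=2^{-l}b$ there. \qed
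\end{proof}

\begin{lemma}\label{lem:gap}
From $\theta\geq0$ one can compute in polynomial time a formula $\chi$ with the following properties. If $\theta$ has a zero in a witness, then $\chi$ is positive somewhere in a witness. If $\theta$ has no zero in any test model, then $\chi\leq0$ in all test models.
\end{lemma}
\begin{proof}
Let $\theta$ have size $n$ and choose $i=O(n\log n)$ with $2^i\geq\beta(n)$. Put $\chi=c-\epsilon-\theta$, with $c$ and $\epsilon$ from Lemma~\ref{lem:tiny} in fresh variables. If $\theta$ has no zero, Proposition~\ref{prop:small} gives $\theta\geq2^{-\beta(n)}$, so $\chi\leq0$.

If $\theta$ has a zero in a witness, take the product of this witness with that of Lemma~\ref{lem:tiny}, using product distributions as transitions. Both factors are total, so the projections preserve the values of formulas in the respective variables. Hence $\chi>0$ at some state. \qed
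\end{proof}

\subsection{Encoding Computations}\label{sec:enc}

Consider a one-tape Turing machine with alphabet $\{0,2\}$ and blank $0$, in which halting configurations repeat forever. We use the usual piecewise affine encoding (see \cite{KCG}). The \emph{code} of a configuration is $(q,l,r)\in[0,1]^3$. Here $q$ is a dyadic number naming the state. The base-$4$ digits of $r$ list the cells from the head rightwards, and those of $l$ list the remaining cells leftwards.

The first digit of $l$ or $r$ is $d$ exactly when the number lies in $[d/4,(d+1)/4]$, and the two intervals are disjoint. Suppose an instruction reads $d$ and writes $d'$, and the first digit of $l$ is $d''$. A right move and a left move send $(l,r)$ to
\[\Big(\frac{l+d'}4,\ 4r-d\Big)\qquad\text{and}\qquad\Big(4l-d'',\ \frac{d''+r+(d'-d)/4}4\Big)\]
respectively. So each instruction acts on a closed box by a map that is affine in each coordinate separately. Let $\Step\subseteq[0,1]^3\times[0,1]^3$ be the union of the graphs of these maps. It is a finite union of rational polytopes, and it relates a code exactly to the codes of its successors.

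In the probabilistic setting $\Step$ would be replaced by its convex hull, which loses this property. We repair this by placing the codes in convex position. Extreme points serve a similar purpose in the work of Chodil and Ku\v cera on PCTL \cite{CK}. Put
\[h(x)=x-x^2,\qquad\tilde x=(x,h(x)),\qquad G_N=2^{-N}\mathbb{Z}\cap[0,1],\]
and $\Omega_N=\conv\{\tilde x:x\in G_N\}$. Since $h$ is strictly concave, each $\tilde x$ with $x\in G_N$ is an extreme point of $\Omega_N$. We lift codes to $[0,1]^6$ coordinatewise.

If $f$ is affine, then $h(f(x))$ is an affine function of $\tilde x$. So each instruction lifts to an affine map on $\mathbb{R}^6$, with the same conditions on the three unlifted coordinates. The union of the graphs gives a relation $\widetilde{\Step}$ on $[0,1]^6$. It is again a finite union of rational polytopes, and it relates a lifted code exactly to its lifted successors.

To define $\Omega_N$ we use a reflection relation in the sense of \cite{KP}, based on the tent-map identity for the parabola (cf.\ \cite{Yarotsky}). Let $\Fold$ be the convex relation on $[0,1]^2$ that relates $(x_1,y_1)$ to $(x,y)$ when
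\[y=(x_1+y_1)/4\qquad\text{and}\qquad x_1/2\leq x\leq1-x_1/2.\]

\begin{lemma}\label{lem:omega}
For $N=2^j$, the product $\Omega_N^6$ is definable in the probabilistic setting by a formula computable in time polynomial in $j$.
\end{lemma}
\begin{proof}
The image of $p=(x_1,y_1)$ under $\Fold$ is the segment with endpoints
\[A_0p=\big(x_1/2,(x_1+y_1)/4\big),\qquad A_1p=\big(1-x_1/2,(x_1+y_1)/4\big).\]
Since $h(x/2)=h(1-x/2)=(x+h(x))/4$, the affine maps $A_0,A_1$ send $\tilde x$ to the lifts of $x/2$ and $1-x/2$. The image of the convex set $\Omega_i$ is convex, so it equals $\conv(A_0\Omega_i\cup A_1\Omega_i)=\Omega_{i+1}$. Apply Lemma~\ref{lem:iter} to six parallel copies of $\Fold$, restrict each input to $\Omega_0=[0,1]\times\{0\}$, and project to the outputs. \qed
\end{proof}

\begin{proposition}\label{prop:machine}
Fix a language in EXPTIME (probabilistic setting) or in NEXPTIME (nondeterministic setting). From a word one can compute in polynomial time a formula $\theta\geq0$ which has a zero in a witness if the word is in the language, and no zero in any test model otherwise.
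\end{proposition}
\begin{proof}
Fix a machine as above, deterministic in the probabilistic setting. On a block encoding of the word it halts within $2^j$ steps, with $j$ polynomial.

In the nondeterministic setting, Lemma~\ref{lem:iter} defines the $2^j$-th power of $\Step$. Add the conditions that the input is the initial code and that the output has the accepting state.

In the probabilistic setting, choose $N=2^{j'}$, with $j'$ polynomial, so that all codes of the run lie in $G_N^3$. By Lemma~\ref{lem:omega} we can define
\[R=\widetilde{\Step}\cap(\Omega_N^3\times\Omega_N^3).\]
Let $z$ be a lifted code of the run. Its lifted successor $z^+$ satisfies $(z,z^+)\in R$. Conversely, suppose $(z,p)$ is a convex combination of pairs in $R$. Since $z$ is extreme in $\Omega_N^3$, each of these pairs has first component $z$. By determinism each has second component $z^+$, so $p=z^+$. Hence the $2^j$-th power of $\conv R$ relates the lifted initial code to the lifted final code and to nothing else. Conclude as before. \qed
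\end{proof}

\subsection{Elimination of Variables}

\begin{lemma}\label{lem:closed}
In the probabilistic setting, one can compute from $\chi$ in polynomial time a closed formula $\chi^*$ with the following properties. Every value of $\chi$ in a witness is a value of $\chi^*$ in a finite MP. Every value of $\chi^*$ in a finite PNTS is a value of $\chi$ in a test model.
\end{lemma}
\begin{proof}
Let $d$ be the modal depth of $\chi$. Number the pairs $(v,j)$, with $v$ a variable of $\chi$ and $0\leq j\leq d$, as $\langle v,j\rangle\in\{1,\dots,m\}$. Put
\[\tau_l=\Diamond^l\one-\Diamond^{l+1}\one,\qquad\gamma_{v,j}=\big(m\,\Diamond^{d-j+1}\tau_{\langle v,j\rangle}\big)^+\sqcap\one.\]
Obtain $\chi^*$ by substituting $\gamma_{v,j}$ for each occurrence of $v$ under exactly $j$ diamonds.

Given a state $x_0$ of a witness, unravel the witness from $x_0$ to depth $d$. Add a chain $g_m\to\dots\to g_0$ with $g_0$ terminal, on which $\tau_l$ is the indicator of $g_l$. From the leaf $x_0\cdots x_d$, move to each $g_{\langle v,j\rangle}$ with probability $v(x_j)/m$, and to $g_0$ with the remaining probability. Since the witness is total, $\gamma_{v,j}$ has value $v(x_j)$ at the node $x_0\cdots x_j$. So $\chi^*$ has value $\chi(x_0)$ at the root.

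Conversely, given a finite PNTS on $X$, form $X\times\{0,\dots,d\}$. Copy the transitions from each level to the next, and make the last level terminal. Set $v(x,j)=\gamma_{v,j}(x)$. Then $\chi(x,0)=\chi^*(x)$, by induction on subformula occurrences. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Validity of equations between closed formulas is EXPTIME-hard for PNTS and for MP, and PSPACE-hard for NTS. With variables, validity for NTS is coNEXPTIME-hard.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:machine} and then Lemma~\ref{lem:gap} to obtain $\chi$. By Theorem~\ref{thm:complete}, validity can be tested on finite models. In the nondeterministic setting, $\chi^+=0$ is thus valid exactly when the word is not in the language.

In the probabilistic setting apply Lemma~\ref{lem:closed}. The equation $(\chi^*)^+=0$ fails in a finite MP if the word is in the language, and holds in all PNTS's otherwise. Since EXPTIME is closed under complement, both problems are EXPTIME-hard.

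Finally, the variable-free fragment of $\mathbf{K}$ is PSPACE-hard \cite{CR}. It embeds in $\R$ over NTS's by reading $\neg\phi$ as $\one-\phi$ and $\vee$ as $\sqcup$. \qed
\end{proof}

\section{Related Logics}\label{sec:related}

The papers \cite{FMM,LM22} use substochastic chains. Their axioms say that $\one\geq0$, that $\Diamond$ is linear and positive, and that $\Diamond\one\leq\one$.

\begin{corollary}
For formulas with rational scalars, these axioms are complete for finite substochastic chains, and their equational theory is EXPTIME-complete. Validity over total Markov chains is also EXPTIME-complete.
\end{corollary}
\begin{proof}
For completeness, repeat Lemma~\ref{lem:step} for MP with (\ref{eq:term}) replaced by $0\leq w_0\leq u$. A solution has $w$ in the unique piece. So $(w+\varepsilon b)/(u+\varepsilon)$ is a point with zeroth coordinate $1$, scaled by a factor at most $1$. By $(*)$ it is approximated by expectations under subdistributions.

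For the upper bound, obtain $\phi^\circ$ from $\phi$ by substituting $\Diamond\one$ for $\one$ and $\Diamond v$ for each $v$. In an MP, $\phi^\circ$ vanishes at terminal states. At the other states it equals $\phi$, evaluated in the substochastic chain on those states with $v$ read as $\Diamond v$. Conversely, given a substochastic matrix $P$ on $X$, form an MP on $X\times(X\cup\{\bot\})$. States $(x,\bot)$ are terminal. The state $(x,y)$ moves to $(y,z)$ with probability $P(y,z)$, and otherwise to $(y,\bot)$. Give $v$ the value $v(x)$ at $(x,y)$ and $(x,\bot)$. Then $\phi^\circ(x,y)=\phi(y)$. So Theorem~\ref{thm:upper} applies.

For hardness let $\phi$ be closed of size $n$, and put $\delta=\Diamond\one\sqcap(\one-\Diamond\one)$. Round a substochastic matrix to an MP by zeroing the rows of mass below $\frac12$ and normalizing the others. Row $x$ changes by $\delta(x)$ in $\ell^1$ norm. Closed subformulas are bounded by $2^{O(n)}$. By induction, the value of $\phi$ changes by at most $C\sum_{j<n}\Diamond^j\delta$, for a computable $C=2^{n^{O(1)}}$. Since $\delta=0$ on MP's, $\phi\leq0$ is valid for MP exactly when $\phi\leq C\sum_{j<n}\Diamond^j\delta$ holds in all finite substochastic chains.

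For total chains, hardness follows from Proposition~\ref{prop:machine} and Lemma~\ref{lem:gap}, since witnesses are total. For the upper bound let $c_\psi$ be the value of $\psi$ at a self-loop where all variables are $0$. Replacing each $\Diamond\psi$ by $\Diamond\psi+c_\psi(\one-\Diamond\one)$ has the effect of sending all terminal states to this loop. \qed
\end{proof}

In particular, whether a formula of the logic of \emph{probably}, with one modality, can exceed a given rational threshold is decidable in EXPTIME.

\L ukasiewicz modal logic $\KL$ has $[0,1]$-valued variables and the connectives $\neg\phi=\one-\phi$, $\phi\oplus\psi=(\phi+\psi)\sqcap\one$ and $\Diamond$. It is interpreted over NTS's, and a formula is valid if it is constantly $1$.

\begin{corollary}\label{cor:luk}
Validity in $\KL$ is coNEXPTIME-complete.
\end{corollary}
\begin{proof}
The upper bound is known \cite{DMS}. For hardness we express the reduction of Theorem~\ref{thm:lower} in $\KL$. Every finite union of rational polytopes in a cube is the zero set of a propositional \L ukasiewicz formula \cite{Mundici}. Use such formulas for $\Step$ and for the state conditions, which are fixed. Specify the initial tape digit by digit, using auxiliary variables and the fixed relations $z=0$, $4z=z'$ and $4z=z'+2$.

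Since $\kappa=1$, the formula $\epsilon+\theta$ is then built by $+$ and $\Diamond$ from $\KL$-formulas of bounded size. Over NTS's, truncation at $1$ commutes with $\Diamond$. So replacing $+$ by $\oplus$ gives a $\KL$-formula $\zeta$ denoting $\min(1,\epsilon+\theta)$. The formula $\neg c\oplus\zeta$ is valid exactly when $\chi\leq0$ is. \qed
\end{proof}

\begin{remark}
A PSPACE upper bound for a logic containing $\KL$ is stated in \cite{KS}. That statement is incompatible with Corollary~\ref{cor:luk} unless $\mathrm{PSPACE}=\mathrm{NEXPTIME}$. The models in our reduction share numbers with exponentially many bits between different branches.
\end{remark}

\section{Generalization to Implications}\label{sec:impl}

An implication $\theta=0\Rightarrow\omega=0$ \emph{holds} in a model if $\omega$ vanishes everywhere whenever $\theta$ does. The implications that hold in all $T$-algebras are recursively enumerable. One might hope that they are those of the finite models, as for equations. This is false, and no effective choice of axioms repairs it. For NTS's the result is close to Vidal's theorem on global consequence in $\KL$ \cite{Vidal}. Our proof covers the probabilistic types as well.

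\begin{theorem}
For each type $T$, the set of implications that hold in all finite models of type $T$ is not recursively enumerable.
\end{theorem}
\begin{proof}
Work in the setting of Section~\ref{sec:lower} that corresponds to $T$. Take a deterministic machine, started on the blank tape. By adding a step counter, we may assume that no code repeats before it halts. Let $\bar z$ be six variables and let $t,w$ be two more. Let $\theta$ be the sum of $\Pair(0)$, for $\bar u=(\bar z,t)$, and a formula without $\Diamond$ defining these conditions:
\begin{enumerate}
\item[(a)] each of the three pairs in $\bar z'$ is related by $\Fold$ to the corresponding pair in $\bar z$;
\item[(b)] $t=0$, or $\bar z$ has a halting state, or $(\bar z,\bar z'')\in\widetilde{\Step}$ and $t''=1$;
\item[(c)] $w=0$, or $\bar z$ is the lifted initial code and $t=1$.
\end{enumerate}
We show that $\theta=0\Rightarrow w=0$ fails in a finite model of type $T$ exactly when the machine halts. Since non-halting is not recursively enumerable, this suffices.

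Suppose the machine halts, and choose $N$ so that the run lies in $G_N^3$. Take the states $(p,k)\in G_N^3\times\{0,1\}$, with $\bar z=\tilde p$ and $s=k$. Let $t$ be the indicator of the run and $w$ that of the initial code. Let $g$ be the tent map $x\mapsto\min(2x,2-2x)$, applied coordinatewise. Let $p^+$ be the next code if $p$ is in the run, and $p$ otherwise. Give $(p,k)$ the two successors $(g(p),1)$ and $(p^+,0)$, with probability $\frac12$ each in the probabilistic setting. Let $\bar u'$ and $\bar u''$ copy the values of $\bar u$ at these successors. Then $\theta$ vanishes everywhere and $w$ does not.

Conversely, suppose that $\theta$ vanishes throughout a finite model and $w$ does not. Fix one of the three pairs $(x,y)$ in $\bar z$, and let $\gamma$ be the maximum of $y-h(x)$ over all states. The function $y-h(x)$ is convex, so Lemma~\ref{lem:pair} gives $y'-h(x')\leq\gamma$ at every state. By (a),
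\[y-h(x)\leq\frac{x'+y'}4-h(x'/2)=\frac{y'-h(x')}4\leq\frac\gamma4 .\]
Hence $\gamma\leq0$. So all values of $\bar z$ lie in the convex set $\{(x,y)\in[0,1]^2:y\leq h(x)\}^3$, of which the lifted codes are extreme points.

By (c), some state carries the lifted initial code and has $t=1$. Suppose a state carries a lifted non-halting code and has $t=1$. By (b) and Lemma~\ref{lem:pair}, the pair consisting of the next lifted code and $1$ is a convex combination of values of $(\bar z,t)$. By extremality it is itself such a value. So every code of the run occurs in the model. The model is finite and no code repeats before halting, so the machine halts. \qed
\end{proof}

\end{document}
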